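\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pf}{Pf}
\def\CC{\mathbf{C}}

\begin{document}
\title{Products of Pfaffians and Weintraub's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Weintraub's conjecture by mapping the plethysm $S^d(\wedge^kW)$,
for $k$ even, to a polynomial ring in which the required highest weight vectors
are products of Pfaffians. That they lie in the image follows from the
Leibniz rule and the commutation relation of $\mathfrak{sl}_2$.
\end{abstract}

\maketitle

\section{Introduction}

A plethysm is a composition of two Schur functors. Deciding which irreducible
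$GL(W)$-modules it contains is hard, already when both functors are symmetric or
exterior powers. (We work over $\CC$; see \cite{fh} for Schur modules and
\cite[I.8]{mcd} for plethysm.)

Weintraub \cite{we} predicted a large family of components: if $k$ is even and
$\lambda$ is a partition of $dk$ into at most $d$ parts, all of them {\it even},
then $S_\lambda W$ occurs in $S^d(S^kW)$. For $k$ even and $\dim W$ large, the
multiplicity in question equals that of $S_{\lambda^*}W$ in $S^d(\wedge^kW)$,
where $\lambda^*$ is the conjugate partition \cite[I.8, Ex.~1]{mcd}. Like
Manivel and Micha\l ek \cite{mm}, we treat the conjecture in this second form.

After an asymptotic result of Manivel \cite{man}, the conjecture was proved by
B\"urgisser, Christandl and Ikenmeyer \cite{bci}, and again in \cite{mm}. Both
proofs have two tasks: to find a suitable nonzero vector in a tensor power, and
to show that it survives symmetrization. In \cite{bci} the first is done by the
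positivity of Kostka numbers and the second by a sum of real squares. In
\cite{mm} they are done by an algorithm on tableaux and an analysis of signs.

The purpose of this note is to give a proof in which neither task arises.
We pass to a {\it quotient} of the plethysm, the span of the products of $d$
Pfaffians of size $k$ of a generic skew-symmetric matrix. Our highest weight
vector is the product of the leading Pfaffians of sizes
$\lambda_1,\ldots,\lambda_d$. It is nonzero because its factors are, so there is
no tableau to choose and no cancellation to exclude. To see that it lies in the
quotient we make the sizes equal, two factors at a time. This takes one lemma,
which involves neither $\lambda$ nor $d$.

What we need about Pfaffians is not new. The closest earlier work is that of
Abeasis and Del Fra, who showed that the $d$-th power of the ideal of Pfaffians
of size $k$ is generated by the modules $S_{\lambda^*}W$ with $\lambda$ as above
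\cite[Theorem 4.1]{adf}; this theorem and the highest weight vectors are
recalled in \cite[\S 2]{pe}. Together with the quotient map, their theorem
already implies the conjecture, although it is ten years older. We have not seen
this consequence recorded. Our contribution is to point out the connection and
to give a short direct proof, which uses neither that theorem nor the theory
behind it. Lemma \ref{balance} is the Pfaffian analogue of a known inclusion for
minors (see \cite{dep} and \cite[\S 10]{bv}), and the analogue for minors of the
quotient map is studied in \cite{bcv}.

In 2.1 we recall the definition of Pfaffians, and in 2.2 we prove the lemma. The
conjecture is deduced in 3.1 and 3.2. The only facts taken for granted are that
finite dimensional polynomial $GL(W)$-modules are completely reducible, and that
a highest weight vector of weight $\nu$ generates a copy of $S_\nu W$.
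Section 3.3 is a complement, giving a closed formula for a highest weight vector
in the plethysm itself.

\section{Products of Pfaffians}

\subsection{Pfaffians and wedge powers}
Let $e_1,\ldots,e_N$ be a basis of $W$ and $x_1,\ldots,x_N$ the dual basis. For
$I=\{i_1<\cdots<i_m\}$ put $e_I=e_{i_1}\wedge\cdots\wedge e_{i_m}$, and let
$x_I=x_{i_1}\cdots x_{i_m}$ be the product in the exterior algebra
$\wedge W^*$. The symmetric algebra $R=S(\wedge^2W)$ is the polynomial ring in
the variables $z_{ij}=e_i\wedge e_j$, $i<j$.

\begin{df}[Pfaffians $\Pf_I$, spaces $P_m$]
Let $\alpha=\sum_{i<j}z_{ij}\,x_ix_j\in R\otimes\wedge W^*$. For $I$ of even
size, the Pfaffian $\Pf_I\in R$ is defined by
$$\alpha^a=a!\sum_{|I|=2a}\Pf_I\,x_I .$$
For $m\ge 0$ even, $P_m\subset R$ is the linear span of the $\Pf_I$ with $|I|=m$.
\end{df}

In particular $\Pf_\emptyset=1$. The tensor $\alpha$ represents the identity of
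$\wedge^2W$, so it is $GL(W)$-invariant, and so are its powers. This means that
for $m$ even the linear map
\begin{equation}\label{pf}
\wedge^mW\longrightarrow P_m,\qquad e_I\longmapsto \Pf_I
\end{equation}
is $GL(W)$-equivariant.

\subsection{Balancing a product of two Pfaffians}
By a product of subspaces of $R$ we mean the linear span of the products of
their elements.

\begin{lemma}\label{balance}
If $a>b\ge 0$, then $P_{2a}P_{2b}\subset P_{2a-2}P_{2b+2}$.
\end{lemma}

\begin{proof}
Let $A$ be the exterior algebra over $\CC$ on $x_1,\ldots,x_N,y_1,\ldots,y_N$,
and $A_{r,s}$ its part of degree $r$ in the $x_i$ and $s$ in the $y_i$. In
$R\otimes A$ consider $\alpha$ and its copy $\beta=\sum_{i<j}z_{ij}\,y_iy_j$.
The coefficients of $\alpha^a\beta^b$ in the basis $x_Iy_J$ span $P_{2a}P_{2b}$,
and those of $\alpha^{a-1}\beta^{b+1}$ span $P_{2a-2}P_{2b+2}$.

Let $E$ and $F$ be the derivations of $A$ (for the ordinary Leibniz rule,
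without signs) given by
$$Ex_i=0,\quad Ey_i=x_i,\qquad Fx_i=y_i,\quad Fy_i=0,$$
and extend them $R$-linearly. Then $E\alpha=F\beta=0$, while $F\alpha$ and
$E\beta$ both equal $\gamma=\sum_{i<j}z_{ij}(x_iy_j+y_ix_j)$. Since
$\alpha,\beta,\gamma$ have even degree in $A$, they commute, and therefore
\begin{equation}\label{key}
F(\alpha^a\beta^b)=a\,\alpha^{a-1}\beta^b\gamma
=\frac{a}{b+1}\,E(\alpha^{a-1}\beta^{b+1}).
\end{equation}

Now $F$ is injective on $A_{2a,2b}$, by the standard $\mathfrak{sl}_2$ argument.
Indeed, the derivation $EF-FE$ sends $x_i$ to $x_i$ and $y_i$ to $-y_i$, so it
acts on $A_{r,s}$ as the scalar $r-s$. If $u\in A_{2a,2b}$ and $Fu=0$, induction
on $n\ge1$ gives
$$FE^nu=-n(2a-2b+n-1)\,E^{n-1}u.$$
So $E^nu=0$ implies $E^{n-1}u=0$. As $E^{2b+1}u=0$, we get $u=0$.

Choose a linear left inverse $G$ of $F\colon A_{2a,2b}\to A_{2a-1,2b+1}$ and
extend it $R$-linearly. By \eqref{key},
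$$\alpha^a\beta^b=\frac{a}{b+1}\,GE(\alpha^{a-1}\beta^{b+1}).$$
The matrix of $GE$ has entries in $\CC$, so each coefficient of
$\alpha^a\beta^b$ is a $\CC$-linear combination of those of
$\alpha^{a-1}\beta^{b+1}$.
\end{proof}

\noindent{\it Remark}. Written in coordinates, \eqref{key} is the classical
quadratic relation between Pfaffians. Dress and Wenzel \cite{dw} also derive it
in an exterior algebra; see \cite{kn} for its history.

\section{Weintraub's conjecture}

We can now prove the main theorem of \cite{mm}.

\begin{thm}\label{main}
Let $k$ be even, let $\lambda=(\lambda_1\ge\cdots\ge\lambda_d\ge0)$ be a
partition of $dk$ with even parts, and let $\dim W\ge\lambda_1$. Then
$S_{\lambda^*}W$ occurs in $S^d(\wedge^kW)$.
\end{thm}

The bounds on $\dim W$ and on the number of parts, which are understood in
\cite[Theorem 3.1]{mm}, are necessary. The first says that $S_{\lambda^*}W\ne0$.
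The second says that $\lambda_1^*\le d$, and no weight of $S^d(\wedge^kW)$ has a
coordinate larger than $d$.

The map \eqref{pf} and the multiplication of $R$ give an equivariant surjection
$$\pi\colon S^d(\wedge^kW)\longrightarrow (P_k)^d,\qquad
e_{I_1}\cdots e_{I_d}\longmapsto\Pf_{I_1}\cdots\Pf_{I_d}.$$
By complete reducibility, it is enough to find a highest weight vector of weight
$\lambda^*$ in $(P_k)^d$. Writing $[m]=\{1,\ldots,m\}$, we take
$$f_\lambda=\Pf_{[\lambda_1]}\cdots\Pf_{[\lambda_d]}\;\in\;
P_{\lambda_1}\cdots P_{\lambda_d}.$$

\subsection{The polynomial $f_\lambda$ is a highest weight vector}
For $m\le N$ even, $e_{[m]}$ is an eigenvector of the upper triangular subgroup
of $GL(W)$, of weight $(1^m)$. So is its image $\Pf_{[m]}$ under \eqref{pf},
which is nonzero because it contains the monomial $z_{12}z_{34}\cdots z_{m-1,m}$
with coefficient $1$. As $R$ is a domain, the product $f_\lambda$ is a nonzero
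eigenvector of the same subgroup, of weight
$(1^{\lambda_1})+\cdots+(1^{\lambda_d})=\lambda^*$.

\subsection{The polynomial $f_\lambda$ lies in the image of $\pi$}
We show that
$$P_{m_1}\cdots P_{m_d}\subset(P_k)^d$$
for all even $m_1,\ldots,m_d\ge0$ with sum $dk$, by induction on
$\sum_i|m_i-k|$. If every $m_i$ equals $k$ there is nothing to prove. Otherwise
$m_i\ge k+2$ and $m_j\le k-2$ for some $i$ and $j$. Replace $(m_i,m_j)$ by
$(m_i-2,m_j+2)$. This lowers the sum of the distances to $k$ by $4$, and by
Lemma \ref{balance} the new product contains the old one.

Hence $f_\lambda\in(P_k)^d$, and Theorem \ref{main} is proved. \qed

\begin{exm}
For $k=4$ and $\lambda=(6,2)$ one step suffices. Explicitly,
$$f_\lambda=\Pf_{123456}\Pf_{12}
=\Pf_{1234}\Pf_{1256}-\Pf_{1235}\Pf_{1246}+\Pf_{1236}\Pf_{1245}.$$
For $k=4$ and $\lambda=(6,6,6,2,0)$, the case worked out in \cite{mm}, the
induction reads
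$$f_\lambda\in P_6P_6P_6P_2P_0\subset P_6P_6P_4P_2P_2
\subset P_6P_4P_4P_4P_2\subset(P_4)^5.$$
\end{exm}

\subsection{An explicit highest weight vector in the plethysm}
The proof in \cite{mm} also exhibits a highest weight vector inside
$S^d(\wedge^kW)$. We can obtain one by transposing $\pi$. For $g\in R$, let
$g(\partial)$ be the differential operator obtained by substituting
$\partial/\partial z_{ij}$ for $z_{ij}$.

\begin{prop}
Under the hypotheses of Theorem \ref{main},
$$v_\lambda=\sum_{|I_1|=\cdots=|I_d|=k}
\bigl(\Pf_{I_1}(\partial)\cdots\Pf_{I_d}(\partial)f_\lambda\bigr)\,
e_{I_1}\cdots e_{I_d}$$
is a nonzero highest weight vector of weight $\lambda^*$ in $S^d(\wedge^kW)$.
\end{prop}

\begin{proof}
The $\partial/\partial z_{ij}$ form the basis of $\wedge^2W^*$ dual to the
$z_{ij}$. By \eqref{pf} for $W^*$, the map $x_I\mapsto\Pf_I(\partial)$ is
equivariant, so $D=\sum_{|I|=k}e_I\otimes\Pf_I(\partial)$ is invariant. Thus
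$D^d$ defines an equivariant map $S^{dk/2}(\wedge^2W)\to S^d(\wedge^kW)$, which
sends $f_\lambda$ to $v_\lambda$. It remains to see that $v_\lambda\ne0$.

The number in parentheses is symmetric in $I_1,\ldots,I_d$. So if $v_\lambda=0$,
all these numbers vanish, and $g(\partial)f_\lambda=0$ for every $g\in(P_k)^d$.
By 3.2 we may take $g=f_\lambda$. But $f_\lambda=\sum_\nu c_\nu z^\nu$ is nonzero
and homogeneous with real coefficients, so
$f_\lambda(\partial)f_\lambda=\sum_\nu\nu!\,c_\nu^2>0$, a contradiction.
\end{proof}

\end{document}
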